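\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\kt}{{\tilde K}}
\newcommand{\one}{{\bf 1}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE EXACT RATE}
\centerline{\bf FOR KERNEL ESTIMATES OF DENSITY LEVEL SETS}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\head{Abstract.} Consider a density $f$ on $\R^k$ and its kernel estimate $f_n$
with bandwidth $h$. A theorem of Cadre states that the measure of the symmetric
difference of $\{f_n\geq t\}$ and $\{f\geq t\}$, multiplied by $\sqrt{nh^k}$,
tends in probability to an explicit constant. We give a short proof. A negative
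correlation inequality bounds the variance of this measure by a constant times
$h^k$ times its mean, and the mean is obtained from Chebyshev's inequality and
the one-dimensional central limit theorem. The argument gives convergence in
quadratic mean, removes the logarithms from the bandwidth conditions, and needs
no smoothness of the kernel.

\head{Key-words:} Level set, Plug-in estimate, Negative correlation, Coarea
formula.

\head{2020 Mathematics Subject Classification:} 62G07, 62G20, 60E15.

\head{1. Introduction.} The regions where a density exceeds a given threshold
are basic objects of multivariate statistics. Their connected components, for
example, are the clusters in the sense of Hartigan [1]. Suppose that we observe
independent random vectors $X_1,\dots,X_n$ with common density $f$ on $\R^k$,
and wish to recover
$$\cL(t)=\{x\in\R^k : f(x)\geq t\},\qquad t>0.$$
Choose a probability density $K$ on $\R^k$, the kernel, and a bandwidth
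$h=h(n)>0$ tending to 0. The {\it plug-in} estimate is
$$\cL_n(t)=\{x\in\R^k : f_n(x)\geq t\},\quad\text{where}\quad
f_n(x)=\frac{1}{nh^k}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big).$$
Its error is measured by $\lambda_g(\cL_n(t)\Delta\cL(t))$. Here $\Delta$ is the
symmetric difference, $\lambda$ is the Lebesgue measure, and
$\lambda_g(A)=\int_Ag\,d\lambda$ for a bounded Borel weight $g\geq0$.

\bigskip
Cadre ([2], Theorem 2.1) proved that $\sqrt{nh^k}$ times this error converges in
probability, and identified the limit. His proof first confines the error to a
thin band around $\{f=t\}$, by means of uniform bounds on $f_n-f$ from empirical
process theory. The mean over the band is then computed with the Berry-Esseen
inequality. The hardest step is the variance: Gaussian noise is added to $f_n(x)$
and $f_n(y)$, their joint characteristic function is compared with the product of
the marginal ones, and the Fourier transform is inverted.

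Later work has refined the result in two directions. Mason and Polonik [3]
obtained a central limit theorem for the error by Poissonization, which makes
distant values of $f_n$ independent but requires a passage back to a fixed sample
size. Their assumptions include a continuous weight, a bounded sequence
$nh^{k+2}$ and, for $k\geq2$, boundary components diffeomorphic to spheres. Doss
and Weng [4] and Qiao [5] expanded the expected error with its bias term, for
$g=f$ and for a class of continuous weights respectively, under entropy
conditions on the kernel. Qiao also approximates the error itself by a surface
integral, for bandwidths larger than those of [2].

\bigskip
Our purpose is to prove Cadre's theorem, in its full generality, by elementary
means. The main observation is that an {\it upper} bound on a variance does not
require distant values of $f_n$ to be nearly independent. It is enough to know
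the sign of their correlation. When $x$ and $y$ are far apart, no observation
contributes to both $f_n(x)$ and $f_n(y)$, and this forces the events
$\{f_n(x)\geq t\}$ and $\{f_n(y)\geq t\}$ to be negatively correlated. We deduce
that
$$\var\lambda_g\big(\cL_n(t)\Delta\cL(t)\big)\leq
c\,h^k\,E\lambda_g\big(\cL_n(t)\Delta\cL(t)\big)$$
for every sample size and every density. Since this inequality concerns the whole
error, there is no need to confine the error to a band, and hence no need for a
uniform bound on $f_n-f$. What remains is the mean, which involves $f_n$ at one
point at a time.

\bigskip
Several ingredients are borrowed. From [2] we keep the division into mean and
variance, the distinction between near and distant pairs, the use of the coarea
formula at Lebesgue points, and the evaluation of the Gaussian term by Fubini's
theorem. Pointwise deviation bounds are integrated against the measure of the
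bands $\{|f-t|\leq\eps\}$ in Rigollet and Vert [6], who obtain upper bounds on
the error in this way. The correlation inequality (Lemma 3.3) is classical. It
combines Lehmann's [7] argument for quadrant dependence with the zero-one lemma
of Dubhashi and Ranjan [8], and a more general statement appears in Last and
Szekli ([9], Section 3). We include its proof, which takes a few lines. We do not
know of an earlier use of it for the present problem.

\bigskip
Section 2 states the theorem and Section 3 proves it. The three textbook results
on which we rely are recalled in the appendix.

\head{2. The main result.} Fix an open interval $\Theta\subset(0,\infty)$, and
write $\|\cdot\|$ for the Euclidean norm. Our conditions on the density are those
of [2]:
\begin{itemize}
\item[{\bf H1.}] $f$ is of class $C^2$ and vanishes at infinity.
\item[{\bf H2.}] For each $t\in\Theta$, $\|\nabla f\|$ is bounded away from zero
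on $\{f=t\}$.
\end{itemize}
On the probability density $K$ we ask less than [2] does:
\begin{itemize}
\item[{\bf H3.}] $K$ is bounded, $\int zK(z)\,dz=0$, and there is $r>0$ such that
$K(z)=0$ whenever $\|z\|>r$.
\end{itemize}
Let $\cH$ be the Hausdorff measure of dimension $k-1$ (the counting measure if
$k=1$). We set
$$\kt=\int K^2d\lambda\qquad\text{and}\qquad\alpha(k)=\min(3k,k+4),$$
so that $\alpha(1)=3$ and $\alpha(k)=k+4$ for $k\geq2$.

\head{Theorem 2.1.} {\it Suppose that {\bf H1}-{\bf H3} are satisfied, that
$nh^k\to\infty$ and that $nh^{\alpha(k)}\to0$. Then, for every bounded Borel
function $g:\R^k\to\R_+$ and for almost every (a.e.) $t\in\Theta$,
$$\sqrt{nh^k}\,\lambda_g\big(\cL_n(t)\Delta\cL(t)\big)\longrightarrow
\sqrt{\frac{2t\kt}{\pi}}\int_{\partial\cL(t)}\frac{g}{\|\nabla f\|}\,d\cH$$
in quadratic mean, and therefore in probability.}

\head{Remarks 2.1.} $\bullet$ Theorem 2.1 of [2] asserts the convergence in
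probability when $nh^k/(\log n)^{16}\to\infty$ and
$nh^{\alpha(k)}(\log n)^2\to0$, for a compactly supported $C^1$ kernel which is a
nonincreasing function of the norm. Such a kernel is bounded and even, so it
satisfies {\bf H3}. The statement above thus contains Cadre's.

\noindent$\bullet$ The two exponents in $\alpha(k)$ have separate roles. The
condition $nh^{k+4}\to0$ makes the bias of $f_n$ negligible, while $nh^{3k}\to0$
makes the variance of the normalized error vanish.

\noindent$\bullet$ The proof shows that the variance of the error is
$O(\sqrt{h^k/n})$. This agrees with the normalization $(n/h^k)^{1/4}$ in the
central limit theorem of [3] for $g\equiv1$.

\head{3. Proof of Theorem 2.1.}

\head{3.1. Two propositions and proof of Theorem 2.1.} The weight $g$ is fixed
from now on. For a given level $t$, we abbreviate
$$a_n=\sqrt{nh^k},\qquad D_n=\cL_n(t)\Delta\cL(t),\qquad p_n(x)=P(x\in D_n),$$
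and for $s\in\Theta$ we put
$$G(s)=\int_{\partial\cL(s)}\frac{g}{\|\nabla f\|}\,d\cH.$$
As $f$ and $f_n$ are densities, $\lambda(D_n)\leq2/t$. Hence $\lambda_g(D_n)$ is
a bounded random variable, and by Fubini's theorem
$$E\lambda_g(D_n)=\int p_n\,d\lambda_g.\eqno(3.1)$$

\head{Proposition 3.1.} {\it Under {\bf H1}-{\bf H3}, if $nh^k\to\infty$ and
$nh^{k+4}\to0$, then for a.e. $t\in\Theta$,
$$a_nE\lambda_g(D_n)\to\sqrt{\frac{2t\kt}{\pi}}\;G(t)<\infty.$$}

\head{Proposition 3.2.} {\it Under {\bf H3}, for all $n\geq1$, $h>0$ and $t>0$,
$$\var\lambda_g(D_n)\leq2\,\omega\,\|g\|_\infty\,h^k\,E\lambda_g(D_n),$$
where $\omega$ is the volume of a ball of radius $2r$ in $\R^k$.}

\head{Proof of Theorem 2.1.} The assumption $nh^{\alpha(k)}\to0$ gives both
$nh^{k+4}\to0$ and $nh^{3k}\to0$. By Proposition 3.1, for a.e. $t\in\Theta$ the
mean of $a_n\lambda_g(D_n)$ tends to the announced limit. For such a $t$,
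Proposition 3.2 yields
$$\var\big(a_n\lambda_g(D_n)\big)\leq
2\,\omega\,\|g\|_\infty\sqrt{nh^{3k}}\;a_nE\lambda_g(D_n)\to0,$$
and convergence in quadratic mean follows $\bullet$

\head{3.2. Proof of Proposition 3.1.} The hypotheses of the proposition are in
force throughout this subsection. We write $c$ for finite constants, not always
the same, which may depend on $f$, $g$, $K$, $t$ and the sequence of bandwidths,
but on nothing else. For $t\in\Theta$, the set $\cC=\cL(t/2)$ is compact by
{\bf H1}. Let
$$m(\eps)=\lambda_g\big(\cC\cap\{|f-t|\leq\eps\}\big),\qquad\eps>0.$$

\head{Lemma 3.1.} {\it For a.e. $t\in\Theta$, we have
$m(\eps)/\eps\to2G(t)<\infty$ as $\eps\to0$, and $m(\eps)\leq c\,\eps$ for all
$\eps>0$.}

\head{Proof.} Let $I\subset\Theta$ be a compact interval. By {\bf H1} and
{\bf H2}, the set $f^{-1}(I)$ is compact and $\nabla f$ does not vanish on it.
Consequently $\partial\cL(s)=\{f=s\}$ for $s\in I$, and the function $\psi$ equal
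to $g/\|\nabla f\|$ on $f^{-1}(I)$ and to 0 elsewhere is integrable. The function
$\varphi=\max(f,\frac12\min I)$ is Lipschitz, being locally Lipschitz and
constant outside a compact set, and it coincides with $f$ near $f^{-1}(I)$. The
coarea formula (Proposition A) gives
$$\lambda_g\big(f^{-1}(I)\big)=\int_IG(s)\,ds.$$
Thus $G$ is locally integrable on $\Theta$, and
$m(\eps)=\int_{t-\eps}^{t+\eps}G(s)\,ds$ for small $\eps$. The first claim is now
Lebesgue's differentiation theorem (Proposition B). The second follows from the
first, because $m\leq\lambda_g(\cC)<\infty$ $\bullet$

\bigskip
Next we record the first two moments of $W_n(x)=a_n(f_n(x)-f(x))$. A change of
variables gives
$$Ef_n(x)=\int K(z)f(x-hz)\,dz,$$
$$\var W_n(x)=\int K^2(z)f(x-hz)\,dz-h^k\big(Ef_n(x)\big)^2.\eqno(3.2)$$
Since $f$ is bounded and uniformly continuous, it follows that
$$Ef_n\to f\quad\text{and}\quad\var W_n\to\kt f,
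\quad\text{uniformly on }\R^k.\eqno(3.3)$$
By Taylor's formula, $f(x-hz)=f(x)-h\,z\cdot\nabla f(x)+O(h^2)$ uniformly for
$x\in\cC$ and $\|z\|\leq r$. The linear term integrates to 0 against $K$, so
$$\sup_{x\in\cC}|EW_n(x)|\leq c\,a_nh^2=c\sqrt{nh^{k+4}}\to0.\eqno(3.4)$$

Let $Z$ be a centered normal variable with variance $t\kt$. We shall compare
$p_n$ with
$$q_n(x)=P\big(Z\geq u_n(x)\big),\quad\text{where}\quad u_n(x)=a_n|f(x)-t|.$$

\head{Lemma 3.2.} {\it Let $t\in\Theta$. Then

{\rm(i)} $u_n^2\,|p_n-q_n|\leq c$ on $\cC$, for all $n$;

{\rm(ii)} $\delta_n:=\sup_{\cC}|p_n-q_n|\to0$ (with $\delta_n=0$ if $\cC$ is
empty).}

\head{Proof.} By the definition of $D_n$,
$$p_n(x)=\begin{cases}
P\big(W_n(x)\geq u_n(x)\big)&\text{if }f(x)<t,\\
P\big(W_n(x)<-u_n(x)\big)&\text{if }f(x)\geq t.
\end{cases}\eqno(3.5)$$
Chebyshev's inequality gives $u_n^2p_n\leq EW_n^2$ and $u_n^2q_n\leq EZ^2$. As
$EW_n^2\leq c$ on $\cC$ by (3.2) and (3.4), this proves (i).

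If (ii) were false, there would be $\eps>0$ and, along a subsequence, points
$x_n\in\cC$ with $|p_n(x_n)-q_n(x_n)|\geq\eps$. By (i), $u_n(x_n)$ is then
bounded, so that $f(x_n)\to t$. By (3.3) and (3.4), the mean of $W_n(x_n)$ tends
to 0 and its variance tends to $t\kt$. Moreover, $W_n(x_n)-EW_n(x_n)$ is the sum
of the independent centered variables
$$\frac1{a_n}\Big[K\Big(\frac{x_n-X_i}{h}\Big)
-EK\Big(\frac{x_n-X_i}{h}\Big)\Big],\qquad1\leq i\leq n,$$
which are bounded by $\|K\|_\infty/a_n\to0$. The central limit theorem
(Proposition C) shows that, along the subsequence,
$$\sup_{u\in\R}\big|P(W_n(x_n)<u)-P(Z<u)\big|\to0.$$
By (3.5) and the symmetry of $Z$, this supremum is at least
$|p_n(x_n)-q_n(x_n)|$, a contradiction $\bullet$

\head{Proof of Proposition 3.1.} Take $t$ as in Lemma 3.1. By (3.1),
$$a_nE\lambda_g(D_n)=a_n\int_{\cC}q_n\,d\lambda_g
+a_n\int_{\cC}(p_n-q_n)\,d\lambda_g+a_n\int_{\cC^c}p_n\,d\lambda_g.$$

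The first term produces the limit. On $\{Z>0\}$, Lemma 3.1 shows that
$a_nm(Z/a_n)$ tends to $2G(t)Z$ and is at most $cZ$. By Fubini's theorem and
dominated convergence,
$$a_n\int_{\cC}q_n\,d\lambda_g=E\big[a_nm(Z/a_n)\one_{\{Z>0\}}\big]
\to2G(t)\,E\big[Z\one_{\{Z>0\}}\big]=\sqrt{\frac{2t\kt}{\pi}}\;G(t).$$

For the second term, let $v>0$. By Lemma 3.2 (i), we have
$|f-t|\leq c/(a_n\sqrt v)$ on the set $\cC\cap\{|p_n-q_n|>v\}$. By Lemma 3.1, the
$\lambda_g$-measure of this set is therefore at most $c/(a_n\sqrt v)$. The set is
empty when $v\geq\delta_n$, so integration over $v$ gives
$$a_n\int_{\cC}|p_n-q_n|\,d\lambda_g\leq\int_0^{\delta_n}\frac{c}{\sqrt v}\,dv
=2c\sqrt{\delta_n}\to0.$$

For the third term, recall that $f<t/2$ outside $\cC$. By (3.3), once $n$ is
large we have $Ef_n\leq3t/4$ on all of $\cC^c$, and Chebyshev's inequality gives
$$p_n(x)\leq P\Big(f_n(x)-Ef_n(x)\geq\frac t4\Big)
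\leq\frac{16\var W_n(x)}{t^2a_n^2},\qquad x\notin\cC.$$
Since $\int\var W_n\,d\lambda\leq\kt$ by (3.2), the third term is at most
$c/a_n$, which tends to~0 $\bullet$

\head{3.3. Proof of Proposition 3.2.} We begin with the correlation inequality.

\head{Lemma 3.3.} {\it Let $(\xi_i,\eta_i)$, $1\leq i\leq n$, be independent
pairs of nonnegative random variables such that $\xi_i\eta_i=0$. Put
$S_n=\xi_1+\dots+\xi_n$ and $T_n=\eta_1+\dots+\eta_n$. For all bounded
nondecreasing functions $\varphi,\psi:\R\to\R$,
$$E\big[\varphi(S_n)\psi(T_n)\big]\leq E\varphi(S_n)\,E\psi(T_n).$$}

\head{Proof.} We use induction on $n$, the case $n=0$ being trivial. For real
numbers $u$ and $v$, the variables $\varphi(u+\xi_n)-\varphi(u)$ and
$\psi(v+\eta_n)-\psi(v)$ are nonnegative and their product is zero, so their
covariance is at most 0. Adding constants does not change a covariance, whence
$$E\big[\varphi(u+\xi_n)\psi(v+\eta_n)\big]\leq\varphi_1(u)\psi_1(v),$$
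where $\varphi_1(u)=E\varphi(u+\xi_n)$ and $\psi_1(v)=E\psi(v+\eta_n)$. These two
functions are again bounded and nondecreasing. Conditioning on
$(S_{n-1},T_{n-1})$ and then applying the induction hypothesis, we obtain
\begin{align*}
E\big[\varphi(S_n)\psi(T_n)\big]
&\leq E\big[\varphi_1(S_{n-1})\psi_1(T_{n-1})\big]\\
&\leq E\varphi_1(S_{n-1})\,E\psi_1(T_{n-1})=E\varphi(S_n)\,E\psi(T_n)\ \bullet
\end{align*}

\head{Proof of Proposition 3.2.} Let $A$ be either $\cL(t)$ or its complement.
For $x\in A$, the indicator $\one_{D_n}(x)$ equals $1-\one_{\{f_n(x)\geq t\}}$ in
the first case and $\one_{\{f_n(x)\geq t\}}$ in the second. In both cases, for
$x,y\in A$,
$$\gamma(x,y):=\cov\big(\one_{D_n}(x),\one_{D_n}(y)\big)
=\cov\big(\one_{\{f_n(x)\geq t\}},\one_{\{f_n(y)\geq t\}}\big).$$
If $\|x-y\|>2rh$, the nonnegative variables $\xi_i=K((x-X_i)/h)$ and
$\eta_i=K((y-X_i)/h)$ have product zero by {\bf H3}. Lemma 3.3, with
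$\varphi=\psi=\one_{[nh^kt,\infty)}$, then gives $\gamma(x,y)\leq0$. For the
other pairs we use the trivial bound $\gamma(x,y)\leq p_n(x)$. A ball of radius
$2rh$ has $\lambda_g$-measure at most $\omega\|g\|_\infty h^k$, so by Fubini's
theorem
$$\var\lambda_g(D_n\cap A)=\int_A\int_A\gamma(x,y)\,d\lambda_g(y)\,d\lambda_g(x)
\leq\omega\,\|g\|_\infty h^k\int_Ap_n\,d\lambda_g.$$
We add these inequalities for the two choices of $A$. The proposition follows
from (3.1) and the bound $\var(U+V)\leq2\var U+2\var V$ $\bullet$

\head{Appendix: Three classical results.} The first two statements are the coarea
formula and Lebesgue's differentiation theorem; see Evans and Gariepy ([10],
Sections 3.4.3 and 1.7.1). The third is the Lindeberg-Feller theorem for bounded
summands, together with the fact that distribution functions converge uniformly
when their limit is continuous; see van der Vaart ([11], Proposition 2.27 and
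Lemma 2.11).

\head{Proposition A.} {\it If $\varphi:\R^k\to\R$ is Lipschitz and
$\psi:\R^k\to\R_+$ is Borel and integrable, then
$$\int\psi\,\|\nabla\varphi\|\,d\lambda
=\int_{\R}\Big(\int_{\{\varphi=s\}}\psi\,d\cH\Big)ds.$$}

\head{Proposition B.} {\it If $G$ is locally integrable on an open interval, then
for a.e. $t$ in that interval, $G(t)$ is finite and
$$\frac1{2\eps}\int_{t-\eps}^{t+\eps}G(s)\,ds\to G(t)
\quad\text{as }\eps\to0.$$}

\head{Proposition C.} {\it Let $Y_n$ be real random variables with $EY_n\to0$ and
$\var Y_n\to\sigma^2>0$. Suppose that $Y_n-EY_n$ is a finite sum of independent
centered variables, each bounded in absolute value by a constant $b_n$, where
$b_n\to0$. If $Z$ has law ${\cal N}(0,\sigma^2)$, then
$$\sup_{u\in\R}\big|P(Y_n<u)-P(Z<u)\big|\to0.$$}

\bigskip\bigskip
\centerline{\bf REFERENCES}

\bigskip
\noindent[1] J.A. Hartigan, Clustering Algorithms, Wiley, New York, 1975.

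\smallskip
\noindent[2] B. Cadre, Kernel estimation of density level sets, J. Multivariate
Anal. 97 (2006) 999-1023. Numbering as in arXiv:math/0501221.

\smallskip
\noindent[3] D.M. Mason and W. Polonik, Asymptotic normality of plug-in level set
estimates, Ann. Appl. Probab. 19 (2009) 1108-1142.

\smallskip
\noindent[4] C.R. Doss and G. Weng, Bandwidth selection for kernel density
estimators of multivariate level sets and highest density regions, Electron. J.
Stat. 12 (2018) 4313-4376.

\smallskip
\noindent[5] W. Qiao, Asymptotics and optimal bandwidth for nonparametric
estimation of density level sets, Electron. J. Stat. 14 (2020) 302-344.

\smallskip
\noindent[6] P. Rigollet and R. Vert, Optimal rates for plug-in estimators of
density level sets, Bernoulli 15 (2009) 1154-1178.

\smallskip
\noindent[7] E.L. Lehmann, Some concepts of dependence, Ann. Math. Statist. 37
(1966) 1137-1153.

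\smallskip
\noindent[8] D. Dubhashi and D. Ranjan, Balls and bins: a study in negative
dependence, Random Structures Algorithms 13 (1998) 99-124.

\smallskip
\noindent[9] G. Last and R. Szekli, On negative association of some finite point
processes on general state spaces, J. Appl. Probab. 56 (2019) 139-152.
arXiv:1803.09663.

\smallskip
\noindent[10] L.C. Evans and R.F. Gariepy, Measure Theory and Fine Properties of
Functions, CRC Press, Boca Raton, 1992.

\smallskip
\noindent[11] A.W. van der Vaart, Asymptotic Statistics, Cambridge University
Press, Cambridge, 1998.

\end{document}
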